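\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,mathrsfs}
\usepackage[body={15.5cm,21cm}, top=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\begin{document}

\title{Quadratic Mean-Field Reflected BSDEs by Freezing the Law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the existence and uniqueness theorems of Hu, Moreau and Wang for mean-field reflected backward stochastic differential equations with a quadratic driver. We solve the constraint for the unknown and then freeze only the law. A change of the frozen law moves the solution by at most a deterministic amount, so a single contraction on flows of measures settles the problem on the whole time interval. For unbounded data and a convex or concave driver, the argument replaces the condition $4(\gamma_1+\gamma_2)<1$ on the Lipschitz constants of the obstacle by $\gamma_1+\gamma_2<1$, which is sharp.
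\end{abstract}

\noindent\textbf{MSC-classification}: 60H10, 60H30

\section{Introduction}

Fix $T>0$ and a complete probability space $(\Omega,\mathscr F,\mathbf P)$ carrying a $d$-dimensional Brownian motion $B$, with augmented filtration $(\mathscr F_t)_{0\le t\le T}$. We consider the mean-field reflected backward stochastic differential equation (BSDE)
\begin{equation}\label{mf}
\begin{cases}
Y_t=\xi+\int_t^T f(s,Y_s,\mathbf P_{Y_s},Z_s)\,ds-\int_t^T Z_s\,dB_s+K_T-K_t,\quad 0\le t\le T,\\[2pt]
Y_t\ge h(t,Y_t,\mathbf P_{Y_t}),\quad 0\le t\le T,\qquad \int_0^T\big(Y_t-h(t,Y_t,\mathbf P_{Y_t})\big)\,dK_t=0 .
\end{cases}
\end{equation}
Here $\mathbf P_{Y_t}$ is the law of $Y_t$, and $f$ and $h$ are real-valued progressively measurable random fields. The driver $f$ may grow quadratically in $z$. The obstacle $h$ is Lipschitz, with constant $\gamma_1$ in $y$ and $\gamma_2$ in the law.\medskip

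The standard reflected BSDE, with a given obstacle process $L$, is
\begin{equation}\label{std}
\begin{cases}
Y_t=\xi+\int_t^T F(s,Y_s,Z_s)\,ds-\int_t^T Z_s\,dB_s+K_T-K_t,\quad 0\le t\le T,\\[2pt]
Y_t\ge L_t,\quad 0\le t\le T,\qquad \int_0^T(Y_t-L_t)\,dK_t=0 .
\end{cases}
\end{equation}
El Karoui et al.\ \cite{EKP} solved it for Lipschitz drivers. Quadratic drivers were treated by Kobylanski et al.\ \cite{KL} for bounded data and by Bayraktar and Yao \cite{BY} for data with exponential moments. These two papers build on the non-reflected theory of Kobylanski \cite{Ko} and of Briand and Hu \cite{BH06,BH08}.\medskip

Equation \eqref{mf} is due to Djehiche, Elie and Hamad\`ene \cite{DEH}. They, and later Djehiche, Dumitrescu and Zeng \cite{DDZ}, studied Lipschitz drivers through Snell envelopes. Hu, Moreau and Wang \cite{HMW} proved well-posedness for quadratic drivers in two cases:
\begin{itemize}
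\item for bounded data, when $\gamma_1+\gamma_2<1$ \cite[Theorem 3.1]{HMW};
\item for unbounded data and a convex or concave driver, when $4(\gamma_1+\gamma_2)<1$ \cite[Theorem 4.1]{HMW}.
\end{itemize}
Their method has since been adapted to marked point processes \cite{LX} and to conditional mean-field terms \cite{Li}.\medskip

The unbounded case is the hard one. In \cite{HMW} the whole previous iterate is inserted into $h$, so that successive obstacles differ by an unbounded random amount. Controlling this difference takes a nonlinear Snell envelope, exponential moment bounds for the iterates and for their $\theta$-differences, an induction over short time intervals, and a passage to the limit in $Z$, $K$ and the Skorokhod condition.\medskip

Our proof needs none of these steps. Since $\gamma_1<1$, the constraint $y\ge h(t,y,v)$ is equivalent to an explicit constraint $y\ge\ell(t,v)$, and $\ell$ is Lipschitz in $v$ with constant $\gamma_2/(1-\gamma_1)<1$. It is therefore enough to freeze the law. Laws are deterministic, so a change of the frozen law moves the driver and the obstacle by a bounded amount, however large the data are. A comparison argument transfers this bound to the solution, and Banach's theorem finishes the proof. The only result on BSDEs that we quote is the existence theorem of \cite{BY} for \eqref{std}, which is also an input of \cite{HMW}.\medskip

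Each ingredient has a precedent. For obstacles linear in $y$, solving the constraint for $y$ is pointed out in \cite[Remark 3.1(e)]{DEH}. Contraction on laws is the classical approach to McKean--Vlasov equations \cite{Sz}. The comparison argument in Section~\ref{s:unb} is a form of the $\theta$-method of \cite{BH08}, which \cite{BY} extended to reflected equations. The one in Section~\ref{s:bd} is the usual BMO linearization, as in \cite{HIM,HMW}. Our contribution is to combine them so that the mean-field term never has to be estimated in an exponential norm.\medskip

Section~\ref{s:red} reduces the problem to one inequality. Section~\ref{s:bd} proves that inequality for bounded data, and Section~\ref{s:unb}, which is independent of Section~\ref{s:bd}, proves it for unbounded data. The Appendix contains an example on the convexity assumption and is not used in the proofs.

\subsubsection*{Notation.}
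We write $\mathbf E_t=\mathbf E[\,\cdot\mid\mathscr F_t]$ and use the following spaces.
\begin{itemize}
\item $\mathcal P_1(\mathbb R)$: probability measures with a first moment. This space is complete and separable for the Wasserstein distance $W_1$, and $W_1(\mathbf P_\eta,\mathbf P_{\eta'})\le\mathbf E|\eta-\eta'|$.
\item $\mathbb L$: $\mathscr F_T$-measurable $\eta$ with $\mathbf E[e^{p|\eta|}]<\infty$ for all $p\ge1$.
\item $\mathbb S$: continuous adapted $Y$ with $\sup_t|Y_t|\in\mathbb L$. (The bound is two-sided, as in the estimates of \cite{BY,HMW}.) The bounded elements of $\mathbb S$ form $\mathcal S^\infty$.
\item $\mathcal H^d$: progressively measurable $\mathbb R^d$-valued $Z$ such that $\int_0^T|Z_s|^2ds$ has moments of all orders.
\item $BMO$: progressively measurable $\mathbb R^d$-valued $Z$ such that $\mathbf E_\sigma\big[\int_\sigma^T|Z_s|^2ds\big]$ is bounded by one constant for all stopping times $\sigma\le T$.
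\item $\mathcal A$: continuous adapted non-decreasing $K$ such that $K_0=0$ and $K_T$ has moments of all orders.
\end{itemize}
The inequality $dX\le dX'$ on an interval means that $X'-X$ is non-decreasing there.

\section{Reduction to standard reflected BSDEs}\label{s:red}

\subsection{Preliminaries}

The following assumptions are in force throughout Sections \ref{s:red}--\ref{s:unb}. The inequalities in (A2) and (A3) hold for all values of the variables.
\begin{description}
\item[(A1)] $\xi\in\mathbb L$ and $\xi\ge h(T,\xi,\mathbf P_\xi)$.
\item[(A2)] $f$ is continuous in $z$ and, for some constants $\alpha,\beta,\gamma>0$,
\begin{gather*}
|f(t,y,v,z)|\le\alpha+\beta\big(|y|+W_1(v,\delta_0)\big)+\tfrac\gamma2|z|^2,\\
|f(t,y,v,z)-f(t,y',v',z)|\le\beta\big(|y-y'|+W_1(v,v')\big).
\end{gather*}
\item[(A3)] $h(\cdot,y,v)\in\mathbb S$ for every $(y,v)$ and, for some constants $\gamma_1,\gamma_2>0$ with $\gamma_1+\gamma_2<1$,
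\[
|h(t,y,v)-h(t,y',v')|\le\gamma_1|y-y'|+\gamma_2W_1(v,v').
\]
\end{description}

We quote the following result. It involves no dependence on a law and no convexity, and it makes no claim of uniqueness.

\begin{theorem}[{\cite[Theorem 3.2]{BY}}]\label{t:BY}
Let the driver $F$ be progressively measurable and continuous in $(y,z)$, with $|F(t,y,z)|\le\alpha'+\beta|y|+\frac\gamma2|z|^2$ for a constant $\alpha'$. Let $\xi\in\mathbb L$ and $L\in\mathbb S$ with $L_T\le\xi$. Then \eqref{std} has a solution in $\mathbb S\times\mathcal H^d\times\mathcal A$ which satisfies, for some constant $c$,
\begin{equation}\label{upper}
Y_t\le c+\tfrac1\gamma\log\mathbf E_t\Big[\exp\Big(\gamma e^{\beta T}\big(\xi^+\vee\sup\nolimits_sL_s^+\big)\Big)\Big].
\end{equation}
\end{theorem}

The first lemma removes $y$ from the obstacle. Put
\[
q:=\frac{\gamma_2}{1-\gamma_1}\in(0,1).
\]

\begin{lemma}\label{l:obst}
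For every $(t,\omega,v)$, the equation $y=h(t,y,v)$ has a unique root $\ell(t,v)$. Moreover:
\begin{description}
\item[(i)] $y-h(t,y,v)$ and $y-\ell(t,v)$ have the same sign and vanish together;
\item[(ii)] $|\ell(t,v)-\ell(t,v')|\le q\,W_1(v,v')$;
\item[(iii)] if $\mu:[0,T]\to\mathcal P_1(\mathbb R)$ is continuous, then $(\ell(t,\mu_t))_t$ belongs to $\mathbb S$, and it is bounded when $h(\cdot,0,\delta_0)$ is bounded.
\end{description}
\end{lemma}

\begin{proof}
The function $y\mapsto y-h(t,y,v)$ is continuous, and its difference quotients are at least $1-\gamma_1>0$. This gives the root, assertion (i), and the inequality
\begin{equation}\label{root}
(1-\gamma_1)\,|y-\ell(t,v)|\le|y-h(t,y,v)|,\qquad y\in\mathbb R .
\end{equation}
Choose $y=\ell(s,v')$. The right-hand side is then $|h(s,y,v')-h(t,y,v)|$, and the case $s=t$ is (ii). By (A3) and separability, $h$ is jointly continuous outside one null set, so letting $(t,v)\to(s,v')$ shows that $\ell$ is jointly continuous too. It is adapted because $\{\ell(t,v)\le y\}=\{h(t,y,v)\le y\}$. Finally, \eqref{root} with $y=0$ gives
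\[
(1-\gamma_1)|\ell(t,\mu_t)|\le|h(t,0,\delta_0)|+\gamma_2\sup\nolimits_sW_1(\mu_s,\delta_0),
\]
which proves (iii).
\end{proof}

\subsection{Freezing the law}

Let $\mathcal M$ be the set of continuous maps $\mu:[0,T]\to\mathcal P_1(\mathbb R)$ with $\mu_T=\mathbf P_\xi$. It is non-empty and complete for the metric
\[
\rho(\mu,\mu'):=\sup_{0\le t\le T}e^{-\lambda(T-t)}W_1(\mu_t,\mu'_t),\qquad \lambda:=\beta\Big(1+\frac1q\Big).
\]
For $\mu\in\mathcal M$, let $(E_\mu)$ be the standard equation \eqref{std} with
\[
F(t,y,z)=f(t,y,\mu_t,z),\qquad L_t=\ell(t,\mu_t).
\]
By (A1) and Lemma \ref{l:obst}, we have $L\in\mathbb S$ and $L_T\le\xi$. Since $W_1(\mu_t,\delta_0)$ is bounded in $t$, Theorem \ref{t:BY} applies, and $(E_\mu)$ has a solution in $\mathbb S\times\mathcal H^d\times\mathcal A$.

Whenever $(Y,Z,K)$ solves $(E_\mu)$ and $(Y',Z',K')$ solves $(E_{\mu'})$, we write
\begin{equation}\label{D}
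u_t:=q\,\rho(\mu,\mu')\,e^{\lambda(T-t)},\qquad D_t:=Y_t-Y'_t-u_t .
\end{equation}
The next lemma reduces both theorems to the inequality $D\le0$.

\begin{lemma}\label{l:fix}
Let $\mathcal C$ be $\mathcal S^\infty\times BMO\times\mathcal A$ or $\mathbb S\times\mathcal H^d\times\mathcal A$. Suppose that
\begin{description}
\item[(a)] for every $\mu\in\mathcal M$, equation $(E_\mu)$ has a solution in $\mathcal C$;
\item[(b)] for all $\mu,\mu'\in\mathcal M$ and all solutions in $\mathcal C$ of $(E_\mu)$ and $(E_{\mu'})$, we have $D_t\le0$ a.s.\ for each $t$.
\end{description}
Then \eqref{mf} has exactly one solution in $\mathcal C$.
\end{lemma}

\begin{proof}
By symmetry, (b) gives $|Y_t-Y'_t|\le u_t$. If $\mu=\mu'$, then $Y=Y'$, so the martingale parts agree, and hence $Z=Z'$ and $K=K'$. Thus $(E_\mu)$ has a unique solution $(Y^\mu,Z^\mu,K^\mu)$ in $\mathcal C$.

Set $\Phi(\mu)_t:=\mathbf P_{Y^\mu_t}$. This flow ends at $\mathbf P_\xi$ and is continuous by dominated convergence, so $\Phi$ maps $\mathcal M$ into itself. Furthermore,
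\[
W_1\big(\Phi(\mu)_t,\Phi(\mu')_t\big)\le\mathbf E|Y^\mu_t-Y^{\mu'}_t|\le u_t,
\qquad\text{that is,}\qquad
\rho\big(\Phi(\mu),\Phi(\mu')\big)\le q\,\rho(\mu,\mu').
\]
Hence $\Phi$ has a unique fixed point.

A Skorokhod condition says that $dK$ is carried by the times at which the constraint is an equality. So, by Lemma \ref{l:obst}(i), a triple in $\mathcal C$ solves \eqref{mf} if and only if it solves $(E_\mu)$ for the flow $\mu_t=\mathbf P_{Y_t}$, which lies in $\mathcal M$. The solutions of \eqref{mf} in $\mathcal C$ are therefore exactly the triples $(Y^\mu,Z^\mu,K^\mu)$ with $\Phi(\mu)=\mu$.
\end{proof}

To prove (b), we follow $D$ until it becomes non-positive. Up to that time $K$ does not move, and the decay of $u$ absorbs the change of law in the driver.

\begin{lemma}\label{l:D}
In the setting of \eqref{D}, fix $t\in[0,T]$ and let $\tau:=\inf\{s\ge t:D_s\le0\}$. Then $\tau\le T$, $D_\tau\le0$, and on $[t,\tau]$ the process $K$ is constant and
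\begin{equation}\label{dD}
-dD_s\le\big(\beta D_s+g_s(Z_s)-g_s(Z'_s)\big)ds-dK'_s-(Z_s-Z'_s)\,dB_s .
\end{equation}
This holds for both choices $g_s=f(s,Y_s,\mu_s,\cdot)$ and $g_s=f(s,Y'_s,\mu'_s,\cdot)$.
\end{lemma}

\begin{proof}
The first two claims hold because $D$ is continuous and $D_T=-u_T\le0$. The definition of $\rho$ gives $qW_1(\mu_s,\mu'_s)\le u_s$. For $t\le s<\tau$, Lemma \ref{l:obst}(ii) then yields
\[
Y_s>Y'_s+u_s\ge\ell(s,\mu'_s)+qW_1(\mu_s,\mu'_s)\ge\ell(s,\mu_s),
\]
so $K$ is constant on $[t,\tau]$. For the same $s$ we have $|Y_s-Y'_s|=D_s+u_s$, and (A2) gives, for every $z$,
\[
|f(s,Y_s,\mu_s,z)-f(s,Y'_s,\mu'_s,z)|\le\beta(D_s+u_s+u_s/q)=\beta D_s+\lambda u_s .
\]
Subtracting the two equations and using $du_s=-\lambda u_s\,ds$, we obtain \eqref{dD}.
\end{proof}

\section{Bounded terminal condition and obstacle}\label{s:bd}

In this section we add two assumptions to (A1)--(A3).
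\begin{description}
\item[(B1)] $\xi$ and $h(\cdot,0,\delta_0)$ are bounded.
\item[(B2)] For some constant $\kappa$, we have $|f(t,y,v,z)-f(t,y,v,z')|\le\kappa(1+|z|+|z'|)|z-z'|$.
\end{description}

\begin{theorem}\label{t:bd}
Under \emph{(A1)--(A3)}, \emph{(B1)} and \emph{(B2)}, equation \eqref{mf} has a unique solution in $\mathcal S^\infty\times BMO\times\mathcal A$.
\end{theorem}

\begin{remark}{\upshape
This contains \cite[Theorem 3.1]{HMW}, where $h$ is also required to be bounded uniformly in $(y,v)$.}
\end{remark}

\begin{proof}[Proof of Theorem \ref{t:bd}]
We check the two conditions of Lemma \ref{l:fix}.

(a) The obstacle of $(E_\mu)$ is bounded by Lemma \ref{l:obst}(iii). The solution given by Theorem \ref{t:BY} lies above it and satisfies \eqref{upper}, so $Y$ is bounded. By It\^o's formula, (A2) and $dK\ge0$, there is a constant $C$ such that
\[
de^{-2\gamma Y_s}\ge e^{-2\gamma Y_s}\big((\gamma^2|Z_s|^2-C)\,ds-2\gamma Z_s\,dB_s\big).
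\]
Integrating over $[\sigma,T]$ for a stopping time $\sigma$ and applying $\mathbf E_\sigma$ shows that $Z\in BMO$.

(b) Take either $g$ in Lemma \ref{l:D}. By (B2), the process
\[
b_s:=\frac{g_s(Z_s)-g_s(Z'_s)}{|Z_s-Z'_s|^2}\,(Z_s-Z'_s)\,\mathbf 1_{\{Z_s\ne Z'_s\}}
\]
satisfies $|b|\le\kappa(1+|Z|+|Z'|)$, so $b\in BMO$. The stochastic exponential of a BMO martingale is a uniformly integrable martingale \cite[Theorem 2.3]{Ka}. Hence $B-\int_0^\cdot b_s\,ds$ is a Brownian motion under an equivalent probability $\mathbf Q$. By \eqref{dD}, the bounded process $e^{\beta s}D_s$ is a local $\mathbf Q$-submartingale on $[t,\tau]$. Therefore $e^{\beta t}D_t\le\mathbf E^{\mathbf Q}_t[e^{\beta\tau}D_\tau]\le0$.
\end{proof}

\section{Unbounded terminal condition and obstacle}\label{s:unb}

We now drop (B1) and (B2), and assume the following instead.
\begin{description}
\item[(C)] Either $f(t,y,v,\cdot)$ is convex for all $(t,\omega,y,v)$, or it is concave for all $(t,\omega,y,v)$.
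\end{description}

\begin{theorem}\label{t:unb}
Under \emph{(A1)--(A3)} and \emph{(C)}, equation \eqref{mf} has a unique solution in $\mathbb S\times\mathcal H^d\times\mathcal A$.
\end{theorem}

\begin{remark}{\upshape
This is \cite[Theorem 4.1]{HMW} with $4(\gamma_1+\gamma_2)<1$ weakened to $\gamma_1+\gamma_2<1$. Continuity in $z$ is automatic under (C). Assumption (C) is their (H6) in the sense in which their proof uses it, with the same alternative holding everywhere. The Appendix shows that the theorem is false if the alternative may change with $t$.}
\end{remark}

\begin{remark}{\upshape
The bound $\gamma_1+\gamma_2<1$ cannot be relaxed in either theorem. Take $\xi=0$, $f=0$ and $h(t,y,v)=\gamma_1y+\gamma_2\int x\,v(dx)$ with $\gamma_1+\gamma_2=1$. Then $(Y_t,Z_t,K_t)=(c(T-t),0,ct)$ solves \eqref{mf} for every $c\ge0$.}
\end{remark}

\begin{proof}[Proof of Theorem \ref{t:unb}]
Condition (a) of Lemma \ref{l:fix} was checked when $(E_\mu)$ was defined. For (b), fix $t$ and work on the interval $[t,\tau]$ of Lemma \ref{l:D}. We shall bound $nD_t$ from above uniformly in $n\ge1$; the integer $n$ plays the role of $1/(1-\theta)$ in the $\theta$-method. Every convex function $\varphi$ satisfies
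\begin{equation}\label{conv}
\varphi(z')+n\big(\varphi(z)-\varphi(z')\big)\le\varphi\big(z'+n(z-z')\big),
\end{equation}
because $z$ is the average of $z'+n(z-z')$ and $z'$ with weights $1/n$ and $1-1/n$.\medskip

\noindent\textbf{Step 1 (Using convexity).} If $f$ is convex, set
\[
g_s=f(s,Y'_s,\mu'_s,\cdot),\qquad X=nD+Y',\qquad\zeta=n(Z-Z')+Z'.
\]
Add $n$ times \eqref{dD} to the equation $-dY'_s=g_s(Z'_s)ds+dK'_s-Z'_sdB_s$. The reflection terms sum to $(1-n)dK'_s\le0$, so \eqref{conv} gives
\[
-dX_s\le\big(n\beta D_s+g_s(\zeta_s)\big)ds-\zeta_s\,dB_s .
\]
If $f$ is concave, set
\[
g_s=f(s,Y_s,\mu_s,\cdot),\qquad X=nD-Y,\qquad\zeta=n(Z-Z')-Z.
\]
Add $n$ times \eqref{dD} to the equation $dY_s=-g_s(Z_s)ds+Z_sdB_s$, which holds on $[t,\tau]$. Then \eqref{conv} with $\varphi=-g_s$, $z'=Z_s$ and $z=Z'_s$ gives
\[
-dX_s\le\big(n\beta D_s-g_s(-\zeta_s)\big)ds-\zeta_s\,dB_s .
\]
In both cases $|X-nD|\le\Lambda:=|Y|+|Y'|$. By the growth bound in (A2), we therefore have
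\begin{equation}\label{dX}
-dX_s\le\Big(a_s+\beta X_s+\frac\gamma2|\zeta_s|^2\Big)ds-\zeta_s\,dB_s\quad\text{on }[t,\tau],\qquad X_\tau\le\Lambda_\tau,
\end{equation}
where $a_s:=\alpha+\beta\big(2\Lambda_s+W_1(\mu_s,\delta_0)+W_1(\mu'_s,\delta_0)\big)$. The processes $\Lambda$ and $a$ belong to $\mathbb S$ and do not depend on $n$.\medskip

\noindent\textbf{Step 2 (The exponential bound).} Let $R_s:=e^{\beta s}X_s+\int_t^se^{\beta r}a_r\,dr$. By It\^o's formula and \eqref{dX}, on $[t,\tau]$ we have
\[
de^{\gamma R_s}\ge\gamma e^{\gamma R_s}\Big(\frac\gamma2\big(e^{2\beta s}-e^{\beta s}\big)|\zeta_s|^2ds+e^{\beta s}\zeta_s\,dB_s\Big).
\]
Thus $e^{\gamma R}$ is a local submartingale there. For each $n$ its supremum is integrable, since $X,a\in\mathbb S$, so it is a true submartingale. Consequently
\[
\exp\big(\gamma e^{\beta t}(nD_t-\Lambda_t)\big)\le e^{\gamma R_t}\le\mathbf E_t\big[e^{\gamma R_\tau}\big]
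\le\mathbf E_t\bigg[\exp\bigg(\gamma e^{\beta T}\Big(\sup_s\Lambda_s+\int_0^Ta_s\,ds\Big)\bigg)\bigg].
\]
The right-hand side is a.s.\ finite and does not depend on $n$. Letting $n\to\infty$ forces $D_t\le0$ a.s. This is (b), and Lemma \ref{l:fix} gives the theorem.
\end{proof}

\appendix
\section*{Appendix}

We show that uniqueness can fail under (A1)--(A3) when $f$ is convex in $z$ at some times and concave at all the others.

For $k\ge1$, let $t_k=T(1-2^{1-k})$, $\sigma_k=(-1)^k$ and $\varepsilon_k=(10k)^{-2}$. Let $N$ be the first $k$ for which the first coordinate of $B_{t_{k+1}}-B_{t_k}$ is negative, so that $\mathbf P(N=k)=2^{-k}$. Take
\[
f(t,y,v,z)=\tfrac12\sigma_k|z|^2\quad\text{for }t\in[t_k,t_{k+1}),\qquad \xi=\sigma_N\log\varepsilon_N .
\]
Choose $w_1\in[0.6,0.8]$ and define $w_{k+1}=(2w_k-\varepsilon_k)^{-1}$. As long as $w_k\in[\frac12,1]$, we have
\[
|\log(\sqrt2\,w_{k+1})|\le|\log(\sqrt2\,w_k)|+2\varepsilon_k .
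\]
Since $|\log(\sqrt2\,w_1)|+2\sum_k\varepsilon_k<0.17+0.04<\log\sqrt2$, induction gives $w_k\in[\frac12,1]$ for all $k$.

For $t\in[t_k,t_{k+1}]$, define
\[
M^k_t=\mathbf E_t\big[\varepsilon_k\mathbf 1_{\{N=k\}}+w_{k+1}^{-1}\mathbf 1_{\{N>k\}}\big],\qquad
Y_t=\begin{cases}\sigma_k\log M^k_t&\text{on }\{N\ge k\},\\ \xi&\text{on }\{N<k\},\end{cases}
\]
and put $Y_T=\xi$. On $\{N\ge k\}$ we have $M^k_{t_k}=w_k$ and $\varepsilon_k\le M^k\le2$. So the pieces of $Y$ join continuously, and $\sup_t|Y_t|\le2\log(10N)$, whence $Y\in\mathbb S$.

Write $dM^k=m^k\,dB$. On $[t_k,t_{k+1})$, put $Z=\sigma_km^k/M^k$ if $N\ge k$ and $Z=0$ otherwise. It\^o's formula shows that $(Y,Z)$ solves the non-reflected BSDE with data $(\xi,f)$. By the Burkholder--Davis--Gundy inequality, the $L^p$ norm of $\big(\int_{t_k}^{t_{k+1}}|Z_s|^2ds\big)^{1/2}$ is at most $C_p\,\varepsilon_k^{-1}2^{-k/p}$. This bound is summable in $k$, so $Z\in\mathcal H^d$.

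Since $Y_0=-\log w_1$, two values of $w_1$ give two different solutions $(Y,Z)$ and $(Y',Z')$. With $h(t,y,v):=Y_t\wedge Y'_t$, assumptions (A1)--(A3) hold for arbitrarily small $\gamma_1,\gamma_2$, and both $(Y,Z,0)$ and $(Y',Z',0)$ solve \eqref{mf}.

\begin{thebibliography}{99}
\small
\bibitem{BY} E. Bayraktar and S. Yao, Quadratic reflected BSDEs with unbounded obstacles. \emph{Stochastic Process. Appl.} 122 (2012), 1155--1203.

\bibitem{BH06} P. Briand and Y. Hu, BSDE with quadratic growth and unbounded terminal value. \emph{Probab. Theory Related Fields} 136 (2006), 604--618.

\bibitem{BH08} P. Briand and Y. Hu, Quadratic BSDEs with convex generators and unbounded terminal conditions. \emph{Probab. Theory Related Fields} 141 (2008), 543--567.

\bibitem{DDZ} B. Djehiche, R. Dumitrescu and J. Zeng, A propagation of chaos result for weakly interacting nonlinear Snell envelopes. arXiv:2111.14315.

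\bibitem{DEH} B. Djehiche, R. Elie and S. Hamad\`ene, Mean-field reflected backward stochastic differential equations. \emph{Ann. Appl. Probab.} 33 (2023). Numbering as in arXiv:1911.06079.

\bibitem{EKP} N. El Karoui, C. Kapoudjian, E. Pardoux, S. Peng and M.-C. Quenez, Reflected solutions of backward SDE's, and related obstacle problems for PDE's. \emph{Ann. Probab.} 25 (1997), 702--737.

\bibitem{HIM} Y. Hu, P. Imkeller and M. M\"uller, Utility maximization in incomplete markets. \emph{Ann. Appl. Probab.} 15 (2005), 1691--1712.

\bibitem{HMW} Y. Hu, R. Moreau and F. Wang, Quadratic mean-field reflected BSDEs. arXiv:2201.10359.

\bibitem{Ka} N. Kazamaki, \emph{Continuous Exponential Martingales and BMO}. Lecture Notes in Math. 1579, Springer, 1994.

\bibitem{Ko} M. Kobylanski, Backward stochastic differential equations and partial differential equations with quadratic growth. \emph{Ann. Probab.} 28 (2000), 558--602.

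\bibitem{KL} M. Kobylanski, J.-P. Lepeltier, M.-C. Quenez and S. Torres, Reflected BSDE with superlinear quadratic coefficient. \emph{Probab. Math. Statist.} 22 (2002), 51--83.

\bibitem{Li} H. Li, Conditional reflected backward stochastic differential equations. arXiv:2610.29103.

\bibitem{LX} Y. Lin and K. Xu, Mean-field reflected BSDEs driven by a marked point process. arXiv:2401.07723.

\bibitem{Sz} A.-S. Sznitman, Topics in propagation of chaos. In \emph{\'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour XIX}, Lecture Notes in Math. 1464, Springer, 1991, 165--251.
\end{thebibliography}

\end{document}
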